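\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\title[Non-coherence in two variables]{Non-coherence of bounded holomorphic functions in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the algebra of bounded holomorphic functions on a bounded domain of dimension at least two is never coherent. This settles the cases of the bidisc and of the two-dimensional ball. We also show that the polynomial ring over the coherent ring $H^\infty(\D)$ is not coherent.
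\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

McVoy and Rubel \cite{MR} proved that the algebra $H^\infty(\D)$ of bounded holomorphic functions on the unit disc is coherent. Amar \cite{Amar} proved that $H^\infty(\D^d)$ and $H^\infty(\B_d)$ are not coherent for $d\geq 3$, and Sasane \cite{Sasane} obtained the same conclusion, again for $d\geq 3$, for the multiplier algebra of the Drury--Arveson space. Algebras of functions which are continuous up to the boundary can be handled in every dimension by means of peak points or by reduction to one variable \cite{Mortini, MS-poly}. No such reduction is available for $H^\infty$, and the coherence of $H^\infty(\D^2)$ is recorded as an open problem in \cite[Sec.~1.3]{MS-Dirichlet}.

In this note we solve this problem: $H^\infty(\D^2)$ is not coherent. In fact, $H^\infty(X)$ is not coherent for any connected complex manifold $X$ that carries two functionally independent bounded holomorphic functions (Corollary~\ref{cor:bounded}), and hence for any bounded domain of dimension at least two (Corollary~\ref{cor:domains}). We further show that $H^\infty(X)[t]$ is coherent only if all bounded holomorphic functions on $X$ are constant (Corollary~\ref{cor:stable}). In particular, $H^\infty(\D)$ is not stably coherent. The proofs apply to many other growth conditions. They cover the Drury--Arveson multipliers in dimension two (Corollary~\ref{cor:DA}), entire functions of exponential type or of finite order, and the convolution algebra of compactly supported distributions (Corollary~\ref{cor:entire}). In each case the offending ideal has three generators. We do not decide whether two suffice for the bidisc.

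All of this comes from a single construction (Theorem~\ref{thm:main}). In two variables the obstruction cannot be seen in the local rings, where $m$ functions always have a free module of relations of rank at most $m$. We therefore use a scaling parameter as a substitute for a third variable. The ideal $(u^k,(u+\eps y)^k)$ has two generators for $\eps\neq0$, whereas its limit for $\eps\to0$ needs $k+1$. We place copies of these ideals at a sequence of points, with $\eps$ tending to zero so fast that functions of the permitted growth can only detect the limit.

Two of the underlying ideas are classical. That local numbers of generators must be uniformly bounded in a coherent product of rings goes back to Soublin \cite{Soublin}, and our argument for polynomial rings is an analytic relative of his example of a coherent ring whose polynomial ring is not coherent. Rescaling a variable in order to degenerate an ideal to its initial ideal is a standard technique, see \cite[Sec.~15.8]{Eisenbud}.

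\subsection*{Notation and conventions}
Rings are commutative and unital. For elements $f_1,\dots,f_m$ of a ring $R$ we write
\[
\Rel_R(f_1,\dots,f_m)=\{(p_1,\dots,p_m)\in R^m : p_1f_1+\dots+p_mf_m=0\}.
\]
The ring $R$ is coherent if all these $R$-modules are finitely generated. It is stably coherent if all polynomial rings over $R$ in finitely many variables are coherent. See \cite{Glaz} for background.

For a complex manifold $X$, the ring $\cO(X)$ of holomorphic functions carries the topology of locally uniform convergence. Given a continuous function $\Phi\colon X\to\R_{>0}$, we put
\[
\|\varphi\|_\Phi=\sup_X|\varphi|/\Phi,\qquad
\cO_\Phi(X)=\{\varphi\in\cO(X):\|\varphi\|_\Phi<\infty\}.
\]
A subring of $\cO(X)$ has \emph{limited growth} if it is contained in $\cO_\Phi(X)$ for some $\Phi$. The unit disc is $\D$, and the unit ball of $\C^d$ is $\B_d$.

For $n\geq1$ we set $k_n=1+v_2(n)$, where $v_2$ is the $2$-adic valuation. Thus $k_n\leq n$, and the set
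\[
N_k=\{n\geq 1: k_n=k\}
\]
is infinite for every $k\geq1$.

For $F\in\C[[u,y]]$ we denote the coefficient of $u^ay^b$ by $F_{a,b}$, and we put $|F|_k=\max_{a+b<2k}|F_{a,b}|$.

\section{Two families of ideals}
\label{sec:local}

Throughout this section $k\geq1$ is a fixed integer.

\subsection{Powers of two linear forms}

For $0<\eps\leq1$ consider the ideal
\[
I_\eps=(u^k,(u+\eps y)^k)\subseteq\C[[u,y]].
\]
For $1\leq j\leq k$ let $W_j$ be the space of homogeneous elements of degree $k+j-1$ in $I_1$. It consists of the polynomials $\alpha u^k+\beta(u+y)^k$ with $\alpha,\beta$ homogeneous of degree $j-1$. The next lemma is a well-known fact about Pad\'e approximation of $(1+y)^k$.

\begin{lemma}\label{lem:pade}
For $1\leq j\leq k$ the map
\[
W_j\to\C^{2j},\qquad H\mapsto (H_{k+j-1-b,\,b})_{0\leq b<2j},
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The pairs $(\alpha,\beta)$ form a space of dimension $2j$ which surjects onto $W_j$. It is thus enough to show that the induced map from this space to $\C^{2j}$ is injective. Set $u=1$. We are given polynomials $\alpha(y),\beta(y)$ of degree less than $j$ such that $\alpha+\beta(1+y)^k$ vanishes to order at least $2j$ at $y=0$. The $j$-th derivative of this polynomial equals that of $\beta(1+y)^k$, so it has the form $(1+y)^{k-j}\tilde\beta$ with $\deg\tilde\beta<j$. It vanishes to order at least $j$ at $0$, whence $\tilde\beta=0$. So $\beta(1+y)^k$ has degree less than $j\leq k$. This forces $\beta=0$, and then $\alpha=0$.
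\end{proof}

We define linear forms on $\C[[u,y]]$ by
\[
\lambda_j(F)=F_{k-j,\,2j-1}\qquad(1\leq j\leq k).
\]
They vanish on multiples of $u^k$. The following two lemmas say that, for small $\eps$, they behave like $k$ independent linear forms on the space of minimal generators of $I_\eps$.

\begin{lemma}\label{lem:estimate}
There is a constant $C_k$ such that
\[
|\lambda_j(GF)-G_{0,0}\,\lambda_j(F)|\leq C_k\,\eps\,|G|_k\,|F|_k
\]
for all $0<\eps\leq1$, $F\in I_\eps$, $G\in\C[[u,y]]$ and $1\leq j\leq k$.
\end{lemma}
\begin{proof}
The difference on the left is the sum of the products $G_{k-j-a,\,2j-1-b}F_{a,b}$ over the pairs $(a,b)\neq(k-j,2j-1)$ with $0\leq a\leq k-j$ and $0\leq b\leq 2j-1$. It suffices to bound $|F_{a,b}|$ for such a pair by $\eps|F|_k$ times a constant depending only on $k$.

If $a+b<k$, then $F_{a,b}=0$. Otherwise $a+b=k+i-1$ with $1\leq i<j$. From $a\leq k-j$ we get
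\[
b\geq i+j-1\geq 2i.
\]
The homogeneous part of $F$ of degree $k+i-1$ is $H(u,\eps y)$ for some $H\in W_i$. For $b'<2i$ we have
\[
|H_{k+i-1-b',\,b'}|=\eps^{-b'}|F_{k+i-1-b',\,b'}|\leq\eps^{1-2i}|F|_k .
\]
By Lemma~\ref{lem:pade}, every coefficient of $H$ is therefore at most $C\eps^{1-2i}|F|_k$ in absolute value, with $C$ depending only on $k$. Hence
\[
|F_{a,b}|=\eps^b|H_{a,b}|\leq C\eps|F|_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:generators}
For $1\leq j\leq k$ there are $\alpha_{k,j},\beta_{k,j},\gamma_{k,j}\in\C[u,y,\eps]$ with
\[
\alpha_{k,j}\,u^k+\beta_{k,j}\,(u+\eps y)^k=\eps^{2k-1}\gamma_{k,j},
\]
and such that $\lambda_l(\gamma_{k,j})=\delta_{jl}$ for $1\leq l\leq k$ and every value of $\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pade} there is an element $H=\alpha u^k+\beta(u+y)^k$ of $W_j$ which is divisible by $y^{2j-1}$ and has $\lambda_j(H)=1$. Put
\begin{gather*}
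\alpha_{k,j}=\eps^{2k-2j}\alpha(u,\eps y),\qquad
\beta_{k,j}=\eps^{2k-2j}\beta(u,\eps y),\\
\gamma_{k,j}=\eps^{1-2j}H(u,\eps y).
\end{gather*}
These are polynomials, they satisfy the identity, and $\lambda_j(\gamma_{k,j})=1$. As $\gamma_{k,j}$ is homogeneous of degree $k+j-1$ in $u,y$, the other $\lambda_l$ vanish on it.
\end{proof}

\subsection{A family over a polynomial ring}

The second family consists of the ideals
\[
J_\eps=(u^k,u+\eps y)\subseteq\C[[u]][y],\qquad 0<\eps\leq 1.
\]
The role of Lemma~\ref{lem:generators} is now played by the identity
\begin{equation}\label{eq:geometric}
(-1)^k u^k+\Big(\sum_{i=0}^{k-1}(\eps y)^i(-u)^{k-1-i}\Big)(u+\eps y)=\eps^ky^k .
\end{equation}
It shows that $y^k\in J_\eps$. By contrast, elements of smaller degree in $y$ are small along $u=0$:

\begin{lemma}\label{lem:low-degree}
If $F\in J_\eps$ has degree less than $k$ in $y$, then $|F_{0,b}|\leq k\,\eps\,|F|_k$ for all $b$.
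\end{lemma}
\begin{proof}
We may assume $b<k$. The series $F(-\eps y,y)$ is divisible by $y^k$. Its coefficient of $y^b$ gives $\sum_{a=0}^b(-\eps)^aF_{a,b-a}=0$, and the bound follows.
\end{proof}

\section{Gluing of relations}
\label{sec:gluing}

\subsection{Multiplicity data}

To transplant the families of Section~\ref{sec:local} to a manifold, we need a function with zeros of unbounded multiplicity and a complete space in which to sum series.

\begin{defn}\label{def:datum}
A \emph{multiplicity datum} on a complex manifold $X$ consists of
\begin{itemize}
\item[(a)] a function $h\in\cO(X)$ and points $x_n\in X$, $n\geq1$, such that $dh(x_n)\neq0$ and the values $a_n=h(x_n)$ are pairwise distinct;
\item[(b)] a linear subspace $E\subseteq\cO(X)$ with $hE\subseteq E$, equipped with a Fr\'echet topology for which the inclusion is continuous;
\item[(c)] functions $B,B_1,B_2,\ldots\in E$ such that, with $u_n=h-a_n$,
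\[
B=u_n^{k_n}B_n\qquad\text{and}\qquad B_n(x_n)\neq0 \qquad\text{for all } n.
\]
\end{itemize}
A \emph{second coordinate} for the datum is a function $w\in\cO(X)$ with $wE\subseteq E$ and $(dh\wedge dw)(x_n)\neq0$ for all $n$.
\end{defn}

By the closed graph theorem, multiplication by $h$ and by $w$ is continuous on $E$.

\begin{ex}\label{ex:blaschke}
Let $X$ be connected, and let $h\in H^\infty(X)$ be non-constant. We scale $h$ so that $\sup|h|=1$. Then $h(X)\subseteq\D$ by the maximum principle. Let $U\subseteq X$ be a dense subset on which $dh\neq0$. As $\sup_U|h|=1$, we can choose $x_n\in U$ such that $|a_n|$ is strictly increasing and $1-|a_n|\leq2^{-n}$. Then $\sum k_n(1-|a_n|)<\infty$. So there is a Blaschke product $\Theta$ with a zero of order exactly $k_n$ at each $a_n$. The functions $\Theta_n(z)=\Theta(z)/(z-a_n)^{k_n}$ belong to $H^\infty(\D)$, and
\[
E=H^\infty(X),\qquad B=\Theta\circ h,\qquad B_n=\Theta_n\circ h
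\]
complete $h$ and $(x_n)$ to a multiplicity datum.

If $w\in H^\infty(X)$ and $dh\wedge dw$ is not identically zero, we may take for $U$ the set on which this form does not vanish. Then $w$ is a second coordinate.
\end{ex}

\subsection{The gluing construction}
\label{sec:construction}

Fix a multiplicity datum on $X$. We treat two cases in parallel.
\begin{itemize}
\item[(I)] A second coordinate $w$ is given. We put $\cE=E$ and $y_n=w-w(x_n)$, and
\[
P_k=(u+\eps y)^k,\qquad m_k=2k-1.
\]
The polynomials $\alpha_{k,j},\beta_{k,j},\gamma_{k,j}$, for $1\leq j\leq k$, are those of Lemma~\ref{lem:generators}.
\item[(II)] We put $\cE=E[t]$ and $y_n=t$, and
\[
P_k=u+\eps y,\qquad m_k=k.
\]
The index $j$ takes only the value $1$. We let $\gamma_{k,1}=y^k$, and we let $\alpha_{k,1}$ and $\beta_{k,1}$ be the two coefficients on the left of \eqref{eq:geometric}.
\end{itemize}
In both cases we have the identity
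\begin{equation}\label{eq:identity}
\alpha_{k,j}\,u^k+\beta_{k,j}\,P_k=\eps^{m_k}\gamma_{k,j}\qquad\text{in }\C[u,y,\eps].
\end{equation}

Choose an increasing sequence of seminorms $\|\cdot\|_n$ defining the topology of $E$. We extend them to polynomials in $t$, and to tuples, by taking the maximum over all coefficients and components. All series in $E[t]$ below have bounded degree in $t$, and convergence is understood coefficientwise. A subset of $E[t]$ is called bounded if the degrees of its elements are bounded and their coefficients form a bounded subset of $E$.

By a \emph{scale} we mean a sequence $(\eps_n)_{n\geq1}$ in $(0,1]$. Given a scale and $Q\in\C[u,y,\eps]$, we write $Q^{(n)}=Q(u_n,y_n,\eps_n)$. For fixed $Q$ and $n$, if $e$ runs through a bounded subset of $\cE$ and the scale varies arbitrarily, then $Q^{(n)}e$ stays in a bounded subset of $\cE$.

The essential point of the next statement is that $c_n$ and $\theta_n$ are chosen before the scale.

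\begin{prop}\label{prop:gluing}
There are real numbers $c_n,\theta_n>0$, $n\geq1$, such that the following holds for every scale.
\begin{itemize}
\item[(i)] The series
\[
f=\sum_{n\geq1}c_nP_{k_n}^{(n)}B_n,\qquad
g=\sum_{n\geq1}c_n\eps_n^{m_{k_n}}B_n
\]
converge in $\cE$. For $n\in N_k$ there are $f_n,g_n\in\cE$ with
\begin{equation}\label{eq:local-form}
f=c_nP_k^{(n)}B_n+u_n^kf_n,\qquad g=c_n\eps_n^{m_k}B_n+u_n^kg_n.
\end{equation}
\item[(ii)] For all $k$ and $j$ the series
\[
\sigma_{k,j}=\sum_{n\in N_k}\theta_n\gamma_{k,j}^{(n)}B_n
\]
converges in $\cE$, and there are $p,q\in\cE$ with $pB+qf+\sigma_{k,j}\,g=0$.
\end{itemize}
\end{prop}
\begin{proof}
Let $l\neq n$. Since $a_l\neq a_n$, there are polynomials $\xi,\eta$ in $h$ with $\xi u_n^{k_n}+\eta u_l^{k_l}=1$. The element $B_{n,l}=\xi B_l+\eta B_n$ of $E$ satisfies
\begin{equation}\label{eq:divisible}
u_n^{k_n}B_{n,l}=\xi u_n^{k_n}B_l+\eta B=B_l .
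\end{equation}
Choose $c_l>0$ so small that
\[
\|c_lP_{k_l}^{(l)}e\|_l\leq2^{-l}\qquad\text{and}\qquad\|c_le\|_l\leq2^{-l}
\]
for all scales and for each of the finitely many elements $e\in\{B_l\}\cup\{B_{n,l}:n<l\}$. Then the series for $f$ and $g$ converge, and so do
\[
f_n=\sum_{l\neq n}c_lP_{k_l}^{(l)}B_{n,l},\qquad
g_n=\sum_{l\neq n}c_l\eps_l^{m_{k_l}}B_{n,l}.
\]
Now \eqref{eq:local-form} follows from \eqref{eq:divisible}. This proves (i).

For fixed $n$, the elements $f_n$ and $g_n$ stay in a bounded subset of $\cE$ as the scale varies. Indeed, for the seminorm $\|\cdot\|_i$ the terms with $l>\max(i,n)$ are at most $2^{-l}$, and each of the finitely many other terms is bounded. In case (II) their degree in $t$ is at most one.

Let $n\in N_k$, and abbreviate $\alpha=\alpha_{k,j}^{(n)}$, $\beta=\beta_{k,j}^{(n)}$, $\gamma=\gamma_{k,j}^{(n)}$. From \eqref{eq:identity} and \eqref{eq:local-form} we obtain
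\[
\gamma g-\beta f=u_n^k\,(c_n\alpha B_n+\gamma g_n-\beta f_n).
\]
Multiplying by $B_n$, we see that
\[
\rho_{n,j}=(\beta f_n-\gamma g_n-c_n\alpha B_n,\ -\beta B_n,\ \gamma B_n)\in\cE^3
\]
is a relation between $B$, $f$ and $g$. For fixed $n$ it stays in a bounded set as the scale varies. In case (II) its degree in $t$ is bounded in terms of $k$ alone. Choose $\theta_n>0$ such that $\|\theta_n\rho_{n,j}\|_n\leq2^{-n}$ for all scales and all $j$. Then $\sum_{n\in N_k}\theta_n\rho_{n,j}$ converges in $\cE^3$, and hence locally uniformly on $X$. The sum is a relation between $B$, $f$ and $g$ whose last entry is $\sigma_{k,j}$.
\end{proof}

\section{Non-coherence and applications}
\label{sec:main}

\subsection{The non-coherence theorem}

\begin{thm}\label{thm:main}
Let $X$ be a complex manifold with a multiplicity datum, and let $A\subseteq\cO(X)$ be a subring of limited growth which contains $E$.
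\begin{itemize}
\item[(i)] If the datum admits a second coordinate, then there are $f,g\in E$ such that $\Rel_A(B,f,g)$ is not finitely generated. In particular, $A$ is not coherent.
\item[(ii)] There are $f\in E+Et$ and $g\in E$ such that $\Rel_{A[t]}(B,f,g)$ is not finitely generated. In particular, $A[t]$ is not coherent.
\end{itemize}
\end{thm}

\begin{proof}
We apply Subsection~\ref{sec:construction}, in case (I) for part (i) and in case (II) for part (ii). Let $c_n,\theta_n$ be as in Proposition~\ref{prop:gluing}, and choose $\Phi$ with $A\subseteq\cO_\Phi(X)$. For a polynomial $\varphi\in A[t]$, we let $\|\varphi\|_\Phi$ be the largest norm of a coefficient.

In case (I), complete $(u_n,y_n)$ to a system of local coordinates centred at $x_n$. Taking the Taylor expansion and setting the remaining coordinates equal to zero defines a ring homomorphism
\[
T_n\colon\cO(X)\to\C[[u,y]],\qquad u_n\mapsto u,\quad y_n\mapsto y.
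\]
In case (II), we do the same with the single coordinate $u_n$ and obtain
\[
T_n\colon\cO(X)[t]\to\C[[u]][y],\qquad u_n\mapsto u,\quad t\mapsto y.
\]
In both cases Cauchy's estimates provide constants $L_n$ with
\begin{equation}\label{eq:cauchy}
|T_n\varphi|_{k_n}\leq L_n\|\varphi\|_\Phi
\end{equation}
for all $\varphi\in A$, respectively $\varphi\in A[t]$. Put $\tau_n=\theta_nB_n(x_n)$, which is non-zero. None of the quantities introduced so far depends on a scale. We now fix a scale such that
\begin{equation}\label{eq:scale}
\eps_n\big(L_n^2+\theta_n|T_nB_n|_{k_n}\big)\leq|\tau_n|/n\qquad\text{for all }n,
\end{equation}
and we let $f$, $g$, $\sigma_{k,j}$ be the resulting elements of $\cE$.

We need two observations, both for $n\in N_k$. First, the series $T_nB_n$ is a unit. By \eqref{eq:local-form}, modulo $u^k$ the series $T_nB$ is zero, $T_nf$ is a unit times $P_k(u,y,\eps_n)$, and $T_ng$ is a unit. Hence every relation $pB+qf+sg=0$ satisfies
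\begin{equation}\label{eq:membership}
T_ns\in I_{\eps_n}\ \text{ in case (I)},\qquad T_ns\in J_{\eps_n}\ \text{ in case (II)},
\end{equation}
where the ideals are those of Section~\ref{sec:local} for the exponent $k$. Second, $T_nB_l$ is divisible by $u^k$ for $l\neq n$, by \eqref{eq:divisible}. As Taylor coefficients are continuous on $\cO(X)$, this gives
\begin{equation}\label{eq:sigma}
T_n\sigma_{k,j}\equiv\theta_n\,T_n(B_n)\,\gamma_{k,j}(u,y,\eps_n)\pmod{u^k}.
\end{equation}

Suppose that the module of relations is generated by finitely many triples $(p_i,q_i,s_i)$, $1\leq i\leq r$. By Proposition~\ref{prop:gluing}(ii), every $\sigma_{k,j}$ then lies in the ideal $(s_1,\dots,s_r)$ of $A$, respectively $A[t]$. For large $k$ this contradicts Claim~\ref{claim1}, respectively Claim~\ref{claim2}, below.
\end{proof}

\begin{claim}\label{claim1}
In case (I), if $k>r$, then the ideal $(s_1,\dots,s_r)\subseteq A$ does not contain all of $\sigma_{k,1},\dots,\sigma_{k,k}$.
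\end{claim}

\begin{claim}\label{claim2}
In case (II), if $k$ exceeds the degrees of $s_1,\dots,s_r$ in $t$, then the ideal $(s_1,\dots,s_r)\subseteq A[t]$ does not contain $\sigma_{k,1}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim1}]
Assume that $\sigma_{k,j}=\sum_i\varphi_{ji}s_i$ with $\varphi_{ji}\in A$ for $1\leq j\leq k$. Let $M$ be a bound for all $\|\varphi_{ji}\|_\Phi$ and $\|s_i\|_\Phi$. For $n\in N_k$ consider the complex $k\times k$ matrices
\[
S_n=\big(\lambda_l(T_n\sigma_{k,j})\big)_{j,l},\qquad
S_n'=\Big(\sum_{i=1}^r\varphi_{ji}(x_n)\,\lambda_l(T_ns_i)\Big)_{j,l}.
\]
The matrix $S_n'$ has rank at most $r$. By \eqref{eq:membership}, Lemma~\ref{lem:estimate} and \eqref{eq:cauchy}, the entries of $S_n-S_n'$ are bounded by
\[
rC_kM^2\,\eps_nL_n^2 .
\]

On the other hand, $\gamma_{k,j}(u,y,\eps_n)$ belongs to $I_{\eps_n}$ by Lemma~\ref{lem:generators}. Its coefficients are bounded by a constant $D_k$ independent of $n$, because they are polynomials in $\eps_n\in(0,1]$. The forms $\lambda_l$ vanish on multiples of $u^k$. So \eqref{eq:sigma} and Lemmas~\ref{lem:estimate} and~\ref{lem:generators} show that the entries of $S_n-\tau_n\,\mathrm{Id}$ are bounded by
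\[
C_kD_k\,\eps_n\theta_n|T_nB_n|_k .
\]

In view of \eqref{eq:scale}, the matrices $\tau_n^{-1}S_n'$ converge to the identity as $n\to\infty$ in the infinite set $N_k$. This is impossible, as their rank is at most $r<k$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim2}]
Assume that $\sigma_{k,1}=\sum_i\varphi_is_i$ with $\varphi_i\in A[t]$, and let $M$ be a bound for all $\|\varphi_i\|_\Phi$ and $\|s_i\|_\Phi$. For $n\in N_k$ we apply $T_n$ and set $u=0$. By \eqref{eq:sigma} we obtain
\[
\tau_ny^k=\sum_{i=1}^r(T_n\varphi_i)(0,y)\cdot(T_ns_i)(0,y)\qquad\text{in }\C[y].
\]
The polynomial $(T_ns_i)(0,y)$ has degree less than $k$. By \eqref{eq:membership}, Lemma~\ref{lem:low-degree} and \eqref{eq:cauchy}, its coefficients are bounded by $k\eps_nL_nM$. The coefficients of $(T_n\varphi_i)(0,y)$ in degrees at most $k$ are bounded by $L_nM$. Comparing the coefficients of $y^k$ and using \eqref{eq:scale}, we find
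\[
|\tau_n|\leq rk^2M^2\,\eps_nL_n^2\leq rk^2M^2\,|\tau_n|/n .
\]
This fails for large $n\in N_k$.
\end{proof}

\subsection{Bounded holomorphic functions}

Theorem~\ref{thm:main} and Example~\ref{ex:blaschke} together give:

\begin{cor}\label{cor:bounded}
Let $X$ be a connected complex manifold, and let $A\subseteq\cO(X)$ be a subring of limited growth containing $H^\infty(X)$, for instance $H^\infty(X)$ itself.
\begin{itemize}
\item[(i)] If there are $h,w\in H^\infty(X)$ such that $dh\wedge dw$ is not identically zero, then $A$ is not coherent.
\item[(ii)] If $H^\infty(X)\neq\C$, then $A[t]$ is not coherent.
\end{itemize}
\end{cor}

\begin{cor}[Bounded domains]\label{cor:domains}
For every bounded domain $\Omega\subseteq\C^d$ with $d\geq2$, the ring $H^\infty(\Omega)$ is not coherent. In particular, $H^\infty(\D^2)$ and $H^\infty(\B_2)$ are not coherent. For a bounded convex domain $\Omega\subseteq\C^d$, $d\geq 1$, the ring $H^\infty(\Omega)$ is coherent if and only if $d=1$.
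\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:bounded}(i) to the first two coordinate functions. A bounded convex domain in $\C$ is biholomorphic to $\D$, and $H^\infty(\D)$ is coherent by \cite{MR}.
\end{proof}

Corollary~\ref{cor:bounded} also applies to the ring of holomorphic functions on a bounded domain which grow at most like a negative power of the boundary distance $\delta$. Here one takes $\Phi=\exp(1/\delta)$.

\begin{cor}[Stable coherence]\label{cor:stable}
For a connected complex manifold $X$, the ring $H^\infty(X)[t]$ is coherent if and only if $H^\infty(X)=\C$. In particular, $H^\infty(\D)$ is coherent but not stably coherent.
\end{cor}
\begin{proof}
This follows from Corollary~\ref{cor:bounded}(ii), since $\C[t]$ is noetherian.
\end{proof}

\begin{cor}[Drury--Arveson multipliers]\label{cor:DA}
For $d\geq2$ the multiplier algebra $A$ of the Drury--Arveson space on $\B_d$ is not coherent.
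\end{cor}
\begin{proof}
The Banach algebra $A$ embeds contractively into $H^\infty(\B_d)$, and the coordinate functions are multipliers of norm at most one. For $\varphi\in H^\infty(\D)$ and $0<\rho<1$, von Neumann's inequality bounds the multiplier norm of $\varphi(\rho z_1)$ by $\|\varphi\|_\infty$. A pointwise limit of a bounded sequence of multipliers is a multiplier, so $\varphi(z_1)\in A$. Thus the functions $B$ and $B_n$ of Example~\ref{ex:blaschke}, formed with $h=z_1$, lie in $A$. We obtain a multiplicity datum with $E=A$ and second coordinate $w=z_2$, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\subsection{Entire functions}

Let $E_d$ be the space of entire functions $\varphi$ on $\C^d$ for which
\[
\sup_{z\in\C^d}\,(1+|z|)^m\,e^{-|\Imag z_1|-\dots-|\Imag z_d|}\,|\varphi(z)|<\infty\qquad\text{for all }m\geq0 .
\]
These suprema make $E_d$ a Fr\'echet space, which is stable under multiplication by polynomials. By the Paley--Wiener theorem \cite[Thm.~7.3.1]{Hormander}, it consists of the Fourier transforms of the smooth functions supported in $[-1,1]^d$.

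\begin{cor}\label{cor:entire}
Let $A\subseteq\cO(\C^d)$ be a subring of limited growth containing $E_d$. Then $A$ is not coherent if $d\geq2$, and $A[t]$ is not coherent if $d\geq1$. This holds in particular for the ring of entire functions of exponential type, for the ring of entire functions of finite order, and, via the Fourier transform, for the convolution algebra of compactly supported distributions on $\R^d$.
\end{cor}
\begin{proof}
Consider the entire function
\[
\psi(z)=\prod_{j\geq1}\frac{\sin(2^{-j}z)}{2^{-j}z}.
\]
The $j$-th factor is bounded in absolute value by $e^{2^{-j}|\Imag z|}\min(1,2^j/|z|)$. Hence $\psi\in E_1$. This factor vanishes at $2\pi n$, $n\geq 1$, precisely when $2^{j-1}$ divides $n$, and the zero is then simple. So $\psi$ has a zero of order exactly $k_n$ at $2\pi n$. The entire function $\psi(z)/(z-2\pi n)^{k_n}$ again lies in $E_1$. Since $\psi(0)=1$, we get a multiplicity datum by setting
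\[
h=z_1,\quad x_n=(2\pi n,0,\dots,0),\quad E=E_d,\quad B=\psi(z_1)\cdots\psi(z_d),
\]
and $B_n=B/(z_1-2\pi n)^{k_n}$. For $d\geq2$ the function $z_2$ is a second coordinate. Now apply Theorem~\ref{thm:main}. The three rings named in the statement contain $E_d$ and lie in $\cO_\Phi(\C^d)$ for $\Phi(z)=\exp(e^{|z|})$.
\end{proof}

\subsection{Necessity of the hypotheses}

The second coordinate in Theorem~\ref{thm:main}(i) cannot be dispensed with, because $H^\infty(\D)$ is coherent. Neither can the growth condition, by the following standard fact.

\begin{prop}
If $X$ is a connected Stein manifold of dimension at most two, then $\cO(X)$ is coherent.
\end{prop}
\begin{proof}
For $f_1,\dots,f_m\in\cO(X)$, the kernel of the map of sheaves $\cO_X^m\to\cO_X$ is coherent. Its stalks are second syzygies over regular local rings of dimension at most two, so it is locally free of finite rank. The global sections of such a sheaf on $X$ form a finitely generated $\cO(X)$-module \cite{Forster}. This module is $\Rel_{\cO(X)}(f_1,\dots,f_m)$.
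\end{proof}

Thus $\cO(\D^2)$ is coherent, whereas no subring of limited growth that contains $H^\infty(\D^2)$ is.

\end{document}
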